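\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tf}{D^2_{\circ}}
\newcommand{\CAB}{C_{\mathrm{AB}}}
\DeclareMathOperator{\dive}{div}
\newcommand{\step}[2]{\par\smallskip\noindent\textit{Step #1: #2.}\ }

\title{A short proof of the Li--Yau and Aronson--B\'enilan estimates\\
for the critical Keller--Segel system}
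\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elbar, Fern\'andez-Jim\'enez and Santambrogio proved Li--Yau and
Aronson--B\'enilan estimates for the Keller--Segel system on $\R^d$ with diffusion
exponent $m=2-\frac2d$, for all masses up to the critical one. We give a short proof
of their two main theorems.

We bound the density first, by comparing its mass concentration with explicit
barriers. The lower bound on the Laplacian of the effective pressure $v$ then comes
from one application of the maximum principle to a uniformly parabolic
regularisation. The argument needs no free energy estimates, no classification of
Lane--Emden subsolutions and no weighted estimates at infinity. It also gives more:
for every initial measure of subcritical mass (with a logarithmic moment if $d=2$)
we obtain $\Delta v_t\ge -C/t$ and $\|\rho_t\|_{L^\infty}\le C/t$ for all $t>0$, with
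$C$ depending only on the mass and the dimension. At the critical mass, the
assumption of finite free energy is weakened to integrability.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification:} 35Q92, 35B45, 35B33, 35K65.

\tableofcontents

\section{Introduction}

We consider, in dimension $d\ge2$, the Keller--Segel system
\begin{equation}\label{KS}\tag{KS}
\partial_t\rho=\Delta\rho^m-\dive(\rho\nabla u),\qquad u=\Gamma*\rho,
\qquad m=2-\frac2d,
\end{equation}
starting from a nonnegative measure $\rho_0$ of mass $M$. Here $\Gamma$ is the
fundamental solution of $-\Delta$: it equals $-\frac1{2\pi}\log|x|$ if $d=2$ and
$\frac{1}{(d-2)\sigma_d}|x|^{2-d}$ if $d>2$, where $\sigma_d=d\omega_d$ and
$\omega_d=|B_1|$. Set
\[
P(r)=\log r\quad(d=2),\qquad P(r)=\frac m{m-1}\,r^{m-1}\quad(d>2).
\]
The pressure is $p=P(\rho)$ and the effective pressure is $v=p-u$, so that
$\partial_t\rho=\dive(\rho\nabla v)$.

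Without the drift one has $\Delta p\ge-1/t$. This is the estimate of Li and
Yau~\cite{LY} when $d=2$, and that of Aronson and B\'enilan~\cite{AB} when $d>2$.
With the drift, solutions can blow up in finite time once their mass exceeds a
threshold \cite{BDP,BCL}, which we now recall.

\begin{definition}[Critical mass]\label{def:Mc}
We put $M_c=8\pi$ if $d=2$. If $d>2$, we put
$M_c=\big(\frac{2}{(m-1)C_*}\big)^{d/2}$, where $C_*$ is the optimal constant in
$\int\rho\,(\Gamma*\rho)\le C_*\|\rho\|_{L^1}^{2/d}\int\rho^m$.
\end{definition}

For $d>2$ we use only one fact about $M_c$, proved by Blanchet, Carrillo and
Lauren\c cot \cite[Proposition~3.5]{BCL}. There is a radial function $\bar\rho$,
continuous on a closed ball $\overline B$, positive and $C^2$ inside, such that
\begin{equation}\label{eq:LE}
\Delta P(\bar\rho)+\bar\rho=0\ \text{ in }B,\qquad
\bar\rho=0\ \text{ on }\partial B,\qquad \int_B\bar\rho=M_c .
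\end{equation}
These properties are invariant under mass-preserving dilations. We normalise $|B|=1$
and set $b_d=\bar\rho(0)/M_c$. For $d=2$ we need the stationary states
$\bar\rho_\lambda$, $\lambda>0$, and the functional of \cite{BCC}:
\[
\bar\rho_\lambda(x)=\frac{8\lambda}{(\lambda+|x|^2)^2},\qquad
H_\lambda[\rho]=\int_{\R^2}\big(\sqrt\rho-\sqrt{\bar\rho_\lambda}\big)^2
\bar\rho_\lambda^{-1/2}\dd x .
\]

Elbar, Fern\'andez-Jim\'enez and Santambrogio \cite[Theorems 1.3 and 1.7]{EFS}
discovered that estimates of Li--Yau and Aronson--B\'enilan type hold for $\Delta v$
throughout the range $M\le M_c$. The purpose of this paper is to give a simpler
proof of their result.

\subsection{Main result}

\begin{remark}[Constants]\label{rem:constants}
With $I(d)=\int_{B_1}(1-|y|^2)^{d/(d-2)}\dd y$, set
\[
\vartheta(M)=\frac M{4\pi}\quad(d=2),\qquad
\vartheta(M)=\frac{d-2}{4d(d-1)}\Big(\frac M{I(d)}\Big)^{2/d}\quad(d>2).
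\]
When $\vartheta(M)<1$ we define, as in \cite{EFS},
\[
C_2=\frac{\vartheta(M)}{1-\vartheta(M)},\qquad
C_3=\begin{cases}\frac M{2\pi}(1+C_2),&d=2,\\[2pt]
A_d\,(MC_2)^{\frac2{d+2}}(1+C_2)^{\frac d{d+2}},&d>2.\end{cases}
\]
In \cite{EFS}, $A_d$ is a computable dimensional constant whose value is not
specified. We take
\[
A_d=\frac{d\,B_d}{\sqrt{d-1}},\qquad
B_d=2\,(4d)^{-\frac d{d+2}}\Big(\frac{d+1}{\omega_d}\Big)^{\frac2{d+2}} .
\]
The mass is called \emph{small} if $\vartheta(M)<1$ and
$\frac{d-1}{\sqrt{2d}}C_3<1$, and then
$\CAB=\big(1-\frac{(d-1)^2}{2d}C_3^2\big)^{-1}$. Small masses are subcritical (see
Section~\ref{sec:small}). In dimension $2$, small means $M<2\pi$, and
\[
C_2=\frac M{4\pi-M},\qquad \CAB=\frac{(4\pi-M)^2}{8\pi(2\pi-M)} .
\]
Finally, for $0<\mu<M_c$ we set
\[
K_2(\mu)=\frac{32\pi\mu}{(8\pi-\mu)^2},\qquad
K_d(\mu)=\frac{b_d}{(M_c/\mu)^{2/d}-1}\quad(d>2).
\]
\end{remark}

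\begin{theorem}[Li--Yau and Aronson--B\'enilan estimates]\label{thm:main}
Let $d\ge2$ and let $\rho_0$ be a nonnegative measure of mass $0<M\le M_c$. If
$d=2$, assume $\int\log(1+|x|)\dd\rho_0<\infty$. If $M=M_c$, assume $\rho_0\in L^1$.
Then \eqref{KS} has a global solution $\rho$ with initial value $\rho_0$, and there
are finite numbers $c(T)$, $\kappa(T)$ such that, for $0<t\le T<\infty$ and in the
sense of distributions,
\begin{equation}\label{eq:main}
\Delta v_t\ge-\frac{c(T)}t,\qquad
\|\rho_t\|_{L^\infty}\le\frac{\kappa(T)}t,\qquad
\Delta p_t\ge-\frac{c(T)+\kappa(T)}t .
\end{equation}
If $\rho_0\in L^1$, then $c(T)\to1$ and $\kappa(T)\to0$ as $T\to0$. In addition:
\begin{enumerate}[label={\rm\roman*)}]
\item Small mass. If $M$ is small, then $c(T)\le\CAB$ and $\kappa(T)\le C_2$ for all
$T$.
\item Subcritical mass. If $M<M_c$, then $\kappa(T)\le K_d(M)$ for all $T$, and
$c(T)$ is bounded by a constant depending only on $d$ and $M$.
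\item Critical mass. Let $M=M_c$. Suppose that $d>2$, or that $d=2$ and
$H_\lambda[\rho_0]<\infty$ for some $\lambda>0$. Then there is $C$ such that, for
all $t>0$,
\[
\Delta v_t\ge-C\Big(1+\frac1t\Big),\qquad
\|\rho_t\|_{L^\infty}\le C\Big(1+\frac1t\Big),\qquad
\Delta p_t\ge-C\Big(1+\frac1t\Big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Relation to the statements in \cite{EFS}]
Theorem~\ref{thm:main} contains the three cases of both Theorem~1.3 and Theorem~1.7
of \cite{EFS}. Their small-mass bounds follow from i), because $\CAB\ge1$. In their
other cases the datum has finite free energy or lies in $L^m$, so it is in particular
an integrable function. Thus \eqref{eq:main} gives their bounds $C(T)(1+1/t)$, with
$C(T)\to1$ as $T\to0$ in the one for $\Delta v$. The uniformity in $T$ that they
assert follows from ii) and iii).
\end{remark}

\subsection{Comparison with the literature}

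\paragraph{The original proof.}
In \cite{EFS} the density is controlled by $|\inf\Delta v|$. Carrying this up to the
critical mass takes a blow-up argument and the computation of the least mass of a
Liouville or Lane--Emden subsolution, which for $d>2$ is done by optimal control. The
differential inequality for $\inf\Delta v$ is then closed with the free energy. At
$M=M_c$ this requires a refined logarithmic Hardy--Littlewood--Sobolev inequality, a
stability theorem for the Lane--Emden inequality, an iteration on Wasserstein balls
and the monotonicity of $H_\lambda$. We replace all these steps by one comparison
lemma, which bounds the density without reference to $\Delta v$. The auxiliary
results of \cite{EFS} are neither used nor reproved here.

We keep two ideas of \cite{EFS}. One is the evolution equation for $\Delta v$. The
other is to write the kernel of $D^2u$ as a Laplacian, so that a one-sided bound on
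$\Delta\rho$ can be used. Both are proved below in the form we need.

\paragraph{Bounds on the density.}
Comparison of mass concentrations is a classical method, going back to
Talenti~\cite{Tal}. It was applied to chemotaxis by D\'iaz, Nagai and Rakotoson
\cite{DN,DNR} and extended to degenerate diffusion by Kim and Yao~\cite{KY}.
Lemma~\ref{lem:comparison} is a version of their principle, for which we give a
direct proof. Barriers made from stationary or self-similar profiles appear in
\cite{BKLN,KY,BK,Yao}.

In dimension $2$, much of what we prove about $\|\rho_t\|_{L^\infty}$ is known. See
\cite{Nag,HY} for the decay at subcritical mass, \cite{Wei} for global existence from
integrable data with $M\le8\pi$, and \cite{BCC,LNY} for boundedness at critical mass
when $H_\lambda$ is finite. Wang, Wei and Zhang~\cite{WWZ} use rearrangements for
bounded data with $M=8\pi$, and their bound grows more slowly in time than ours. In
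general dimension, Lisini and Mainini~\cite{LM} prove the bound $C/t$ below a
threshold smaller than $M_c$, and conjecture it for all $M<M_c$. Item ii) gives this
bound for the solutions constructed here.

\paragraph{The maximum principle.}
Since a datum of finite mass cannot be bounded away from zero, the maximum principle
is justified in \cite{EFS} by propagating precise tails for $\rho$, $\nabla p$ and
$D^2p$. We use instead the usual regularisation $\Delta(\rho+\ve)^m$ of the diffusion
\cite{Sug,BCL}, together with the pressure $P(\rho+\ve)$. The observation which makes
this possible is that the gradient term created by the regularisation has a
favourable sign.

\subsection{Notation and functional setting}

We write $\rho_t=\rho(t,\cdot)$. The trace-free Hessian is
$\tf f=D^2f-\frac1d\Delta f\,\mathrm{Id}$, and matrices carry the Frobenius norm. In
every dimension,
\[
P'(r)=m\,r^{-2/d},\qquad rP''(r)=-\tfrac2dP'(r).
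\]
A \emph{global solution} of \eqref{KS} is a narrowly continuous curve of nonnegative
measures of mass $M$, with bounded densities for $t>0$, such that $\rho^m$ and
$\rho\nabla u$ are integrable on every strip $(0,T)\times\R^d$ and
\begin{equation}\label{eq:weak}
\int_0^\infty\!\!\int_{\R^d}\big(\rho\,\partial_t\zeta+\rho^m\Delta\zeta
+\rho\nabla u\cdot\nabla\zeta\big)+\int_{\R^d}\zeta(0,\cdot)\dd\rho_0=0
\qquad\text{for all }\zeta\in C_c^\infty([0,\infty)\times\R^d).
\end{equation}
This is the weak formulation used in \cite{EFS}.

From now on $\rho_0$ is as in Theorem~\ref{thm:main}. For $0<\ve\le1$ and a standard
mollifier $\eta_\ve$, consider
\begin{equation}\label{KSe}\tag{KS$_\ve$}
\partial_t\rho=\Delta(\rho+\ve)^m-\dive(\rho\nabla u),\qquad u=\Gamma*\rho,\qquad
\rho|_{t=0}=\eta_\ve*(\ind_{B_{1/\ve}}\rho_0).
\end{equation}
This problem is uniformly parabolic. It has a smooth, rapidly decreasing solution
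$\rho^\ve\ge0$ of constant mass at most $M$, on an interval $[0,T_\ve)$ which can end
only if the solution becomes unbounded (Proposition~\ref{prop:smooth}). In
Sections~\ref{sec:ineq} and~\ref{sec:Linfty} we write $\rho$ for $\rho^\ve$, and
\[
p=P(\rho+\ve),\qquad v=p-u,\qquad w=w^\ve=\Delta v=\Delta p+\rho .
\]
Since $\ve>0$, the function $w$ tends to $0$ as $|x|\to\infty$, locally uniformly in
time.

\subsection{Structure of the paper}

Section~\ref{sec:ineq} contains the differential inequality for $w$, whose main error
term is $|\tf u|^2$. Section~\ref{sec:Linfty} bounds the density.
Section~\ref{sec:hessian} shows that, for a bounded density, $\tf u$ is sublinear in
$|\inf\Delta p|$. The three results are combined in Section~\ref{sec:proof}.
Section~\ref{sec:approx} constructs $\rho^\ve$ and passes to the limit.

\section{A differential inequality for the regularised pressure}\label{sec:ineq}

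\begin{proposition}\label{prop:ineq}
With $a=m(\rho+\ve)^{m-1}$ and $b=\nabla v+(2m-1)\nabla p$, we have
\[
\partial_tw\ge a\Delta w+b\cdot\nabla w+w^2-\tfrac12|\tf u|^2-\ve(\Delta p)_- .
\]
\end{proposition}

\begin{proof}
For $\ve=0$ the computation is that of \cite[Proposition 2.3]{EFS}. Let
$r=\rho+\ve$. Using $-\Delta u=\rho$, we can write \eqref{KSe} as
\begin{equation}\label{eq:rhot}
\partial_t\rho=\nabla\rho\cdot\nabla v+rw-\ve\rho
=\nabla\rho\cdot\nabla v+\rho w+\ve\Delta p .
\end{equation}
The first form gives $\partial_tp=\nabla p\cdot\nabla v+aw-\ve\rho P'(r)$. Moreover,
\[
\nabla a=(m-1)\nabla p,\qquad
\nabla\big(\rho P'(r)\big)=\Big(1-\frac{2\rho}{dr}\Big)\nabla p .
\]
We take the Laplacian of $\partial_tp$ and add the second form of \eqref{eq:rhot}.
The terms $\ve\Delta p$ cancel, and
\[
\partial_tw=a\Delta w+b\cdot\nabla w+2D^2p:D^2v+(m-1)w\Delta p+\rho w
+\frac{2\ve}d\dive\Big(\frac\rho r\nabla p\Big).
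\]
Since $\frac2d+m-1=1$ and $p=v+u$,
\[
2D^2p:D^2v+(m-1)w\Delta p+\rho w=w^2+2\,\tf p:\tf v\ge w^2-\tfrac12|\tf u|^2 .
\]
Finally, $\rho/r$ and $p$ are both increasing functions of $\rho$, so
$\nabla(\rho/r)\cdot\nabla p\ge0$. Hence
$\dive(\frac\rho r\nabla p)\ge\frac\rho r\Delta p\ge-(\Delta p)_-$.
\end{proof}

\section{\texorpdfstring{$L^\infty$}{L-infinity} bounds on the density}
\label{sec:Linfty}

The aim of this section is the following statement.

\begin{proposition}\label{prop:Linfty}
The solutions $\rho^\ve$ are global, and
\[
\kappa(T)\coloneqq\sup_{0<\ve\le1}\ \sup_{0<t\le T}\ t\,\|\rho^\ve_t\|_{L^\infty}
\]
is finite for every $T$. Moreover:
\begin{enumerate}[label={\rm(\alph*)}]
\item if $\vartheta(M)<1$, then $\kappa(T)\le C_2$;
\item if $M<M_c$, then $\kappa(T)\le K_d(M)$;
\item if $\rho_0\in L^1$, then $\kappa(T)\to0$ as $T\to0$;
\item in case {\rm iii)} of Theorem~\ref{thm:main},
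$\|\rho^\ve_t\|_{L^\infty}\le C(1+1/t)$ with $C$ independent of $\ve$ and $t$.
\end{enumerate}
\end{proposition}

We prove all the bounds for $t<T_\ve$; they then force $T_\ve=\infty$. We first set
up a comparison principle, and then choose a barrier for each range of masses.

\subsection{A comparison principle}

Let $\rho_t^*$ be the nonincreasing rearrangement of $\rho_t$ on $(0,\infty)$. The
mass concentration is the continuous function
\begin{equation}\label{eq:k}
k(s,t)=\int_0^s\rho^*_t=\sup_{|E|=s}\int_E\rho_t
=\inf_{\ell>0}\Big\{\ell s+\int_{\R^d}(\rho_t-\ell)_+\Big\}.
\end{equation}
It satisfies $k\le M$ and $k(s,t)/s\to\|\rho_t\|_{L^\infty}$ as $s\to0$. If
$\rho_0\in L^1$, we define $k_0(s)$ from $\rho_0$ in the same way, and $k_0(s)\to0$
as $s\to0$. Let $\iota_d=d^2\omega_d^{2/d}$ and
\[
\cL U=m\,\iota_d\,s^m(U')^{m-1}U''+UU' .
\]
Denote by $B^s$ the centred ball of volume $s$, so that
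$|\partial B^s|^2=\iota_ds^m$. For a positive radial function $\varphi$, the
divergence theorem gives
\begin{equation}\label{eq:radial}
U(s)=\int_{B^s}\varphi\quad\Longrightarrow\quad
\cL U(s)=U'(s)\int_{B^s}\big(\Delta P(\varphi)+\varphi\big).
\end{equation}

\begin{definition}[Barrier]
A barrier of rate $\gamma\in\R$ on a bounded interval $[0,S]$ is a function
$U\in C^1([0,S])\cap C^2((0,S))$ such that $U(0)=0$ and, on $(0,S)$,
\[
U'>0,\qquad U''<0,\qquad \cL U\le-\gamma\,sU' .
\]
\end{definition}

\begin{lemma}[Comparison]\label{lem:comparison}
Let $U$ be a barrier of rate $\gamma$ on $[0,S]$. Let $0\le t_0<t_1<T_\ve$ and
$a_0\ge0$ be such that $a(t)=a_0+\gamma(t-t_0)$ is positive on $(t_0,t_1]$. Assume
\begin{equation}\label{eq:bdry}
k(a_0\sigma,t_0)\le U(\sigma)\ \text{ for }\sigma\in[0,S],\qquad
k(a(t)S,t)\le U(S)\ \text{ for }t\in[t_0,t_1].
\end{equation}
Then $\|\rho_t\|_{L^\infty}\le U'(0)/a(t)$ for $t\in(t_0,t_1]$.
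\end{lemma}

The first condition in \eqref{eq:bdry} is automatic if $a_0=0$, and the second if
$U(S)\ge M$. When $U(S)<M$ we check the second one with a cruder bound.

\begin{lemma}\label{lem:crude}
If $\rho_0\in L^1$, then $k(s,t)\le k_0(s+Mt)$.
\end{lemma}

Both lemmas come from integrating the equation over a level set. For $\ell,h>0$, the
function $\phi_h=\min\{1,(\rho-\ell)_+/h\}$ is Lipschitz with compact support, and
\begin{equation}\label{eq:level}
\int_{\{\rho>\ell\}}\partial_t\rho=\ell\int_{\{\rho>\ell\}}\rho
-\lim_{h\to0}\,h\int_{\R^d}m(\rho+\ve)^{m-1}|\nabla\phi_h|^2 .
\end{equation}
Indeed, for the diffusion term we test with $\phi_h$ and let $h\to0$. For the drift
we use
$\ind_{\{\rho>\ell\}}\dive(\rho\nabla u)
=\dive((\rho-\ell)_+\nabla u)-\ell\rho\ind_{\{\rho>\ell\}}$.

\begin{proof}[Proof of Lemma~\ref{lem:crude}]
By \eqref{eq:level}, $\frac{\mathrm d}{\mathrm dt}\int(\rho_t-\ell)_+\le\ell M$ for
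almost every $t$. By Jensen's inequality, the initial value of this integral is at
most $\int(\rho_0-\ell)_+$. The claim follows from the last formula in \eqref{eq:k}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comparison}]
It suffices to show that $k(a(t)\sigma,t)\le U(\sigma)$ on $[0,S]\times[t_0,t_1]$.
Suppose not, and fix $L>\sup_{[t_0,t_1]}\|\rho_t\|_{L^\infty}$. The function
$e^{-Lt}[k(a(t)\sigma,t)-U(\sigma)]$ has a positive maximum, at a point with
$0<\sigma_*<S$ and $t_*>t_0$. Set $s_*=a(t_*)\sigma_*$ and $\bar k(s,t)=U(s/a(t))$.
The barrier inequality reads $\cL\bar k\le\partial_t\bar k$. Unless indicated
otherwise, everything below is evaluated at $(s_*,t_*)$.

\step{1}{The level set}
The function $f=\partial_s\bar k(\cdot,t_*)$ is strictly decreasing. Put
$\ell=f(s_*)>0$. By maximality, $\int_{s_*}^s(\rho^*-f)\le0$ for $s$ on either side
of $s_*$. Hence there are $s_j\uparrow s_*$ with
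\[
\rho^*(s_j)\ge f(s_j)=\ell+h_j,\qquad h_j>0,
\]
and there are points $s>s_*$, arbitrarily close to $s_*$, with
$\rho^*(s)\le f(s)<\ell$. It follows that $E=\{\rho_{t_*}>\ell\}$ has measure $s_*$.
In particular $\int_E\rho=k$ and $\ell<L$.

\step{2}{The diffusion term}
We have $\phi_{h_j}=1$ on a subset of $E$ of measure at least $s_j$, and
$\phi_{h_j}=0$ outside $E$. The Sobolev form of the isoperimetric inequality,
$\iota_d^{1/2}\|\phi\|_{L^{d/(d-1)}}\le\|\nabla\phi\|_{L^1}$, and the Cauchy--Schwarz
inequality give
\[
\iota_d\,s_j^m\le\Big(\int|\nabla\phi_{h_j}|\Big)^2
\le(s_*-s_j)\int|\nabla\phi_{h_j}|^2 .
\]
Now $h_j/(s_*-s_j)\to-\partial_{ss}\bar k$, and $\rho+\ve\ge\ell=\partial_s\bar k$ on
$E$. So \eqref{eq:level} yields
\[
\int_E\partial_t\rho\le\ell k+m\,\iota_d\,s_*^m\ell^{m-1}\partial_{ss}\bar k
=\cL\bar k+\ell(k-\bar k)\le\partial_t\bar k+\ell(k-\bar k).
\]

\step{3}{The time derivative}
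We have $\int_E\rho_t\le k(s_*,t)$, with equality at $t_*$. Thus
$e^{-Lt}[\int_E\rho_t-\bar k(s_*,t)]$ is maximal at $t_*$ among nearby earlier times,
and
\[
\int_E\partial_t\rho\ge\partial_t\bar k+L(k-\bar k).
\]
Since $L>\ell$ and $k>\bar k$, this contradicts Step 2.
\end{proof}

\subsection{Small mass}\label{sec:small}

\begin{proof}[Proof of Proposition~\ref{prop:Linfty}{\rm(a)}]
For $\theta>0$, define $\varphi_\theta$ by
$P(\varphi_\theta)=P(\theta)-\frac{|x|^2}{2d}$ where $\varphi_\theta>0$. These are
the Gaussian and Barenblatt profiles
\[
\varphi_\theta=\theta e^{-|x|^2/4}\quad(d=2),\qquad
\varphi_\theta=\theta\Big(1-\frac{|x|^2}{R^2}\Big)_+^{\frac d{d-2}},\quad
R^2=\frac{4d(d-1)}{d-2}\,\theta^{1-\frac2d}\quad(d>2).
\]
Integration shows that $\vartheta(\int\varphi_\theta)=\theta$. Take
$\theta\in(\vartheta(M),1)$. Then $\int\varphi_\theta>M$, so
$U(s)=\int_{B^s}\varphi_\theta$ reaches the value $M$ at some $s=S$. On $B^S$ we have
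$\Delta P(\varphi_\theta)+\varphi_\theta\le\theta-1$. By \eqref{eq:radial}, $U$ is a
barrier of rate $1-\theta$. Lemma~\ref{lem:comparison} with $t_0=a_0=0$ gives
$t\|\rho_t\|_{L^\infty}\le\theta/(1-\theta)$, and we let
$\theta\downarrow\vartheta(M)$.
\end{proof}

These profiles also show that $\vartheta(M)<1$ implies $M<M_c$, which is obvious for
$d=2$. For $d>2$, dilate $\bar\rho$ so that its maximum $\bar\rho(0)$ equals $1$.
Then $\Delta P(\bar\rho)\ge-1$ on its ball, and radial integration gives
$\bar\rho\ge\varphi_1$. Hence $\vartheta(M_c)\ge1$.

\subsection{Subcritical mass and short times}

We use multiples of the concentration of a stationary state. Let
\[
U_*(s)=\frac{8\pi s}{1+s}\quad(d=2,\ s\ge0),\qquad
U_*(s)=\int_{B^s}\bar\rho\quad(d>2,\ 0\le s\le1).
\]
Then $\cL U_*=0$, by direct computation if $d=2$ and by \eqref{eq:LE} and
\eqref{eq:radial} if $d>2$. In particular $U_*''<0$.

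\begin{proof}[Proof of Proposition~\ref{prop:Linfty}{\rm(b)} and {\rm(c)}]
Given $0<\mu<M_c$, choose
\[
\theta=\frac{2\mu}{8\pi+\mu},\quad S=\frac{8\pi+\mu}{8\pi-\mu}\quad(d=2),\qquad\qquad
\theta=\frac\mu{M_c},\quad S=1\quad(d>2).
\]
Then $\theta<1$, and $U=\theta U_*$ satisfies $U(S)=\mu$. By concavity
$U(s)\ge\mu s/S$ on $[0,S]$, so
\[
\cL U=(\theta^2-\theta^m)U_*U_*'=-(\theta^{-2/d}-1)UU'\le-\gamma sU',\qquad
\gamma=(\theta^{-2/d}-1)\frac\mu S .
\]
Thus $U$ is a barrier of rate $\gamma>0$, and $U'(0)/\gamma=K_d(\mu)$.

For (b), take $\mu=M$ and apply Lemma~\ref{lem:comparison} with $t_0=a_0=0$. For (c),
let $\mu$ be arbitrary and choose $\tau>0$ with $k_0((\gamma S+M)\tau)\le\mu$. By
Lemma~\ref{lem:crude}, $k(\gamma St,t)\le U(S)$ for $t\le\tau$. Hence
Lemma~\ref{lem:comparison} gives $T_\ve>\tau$ and $\kappa(\tau)\le K_d(\mu)$. We
conclude because $K_d(\mu)\to0$ as $\mu\to0$.
\end{proof}

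\subsection{Critical mass}

\begin{proof}[End of the proof of Proposition~\ref{prop:Linfty}]
Let $M=M_c$. By (c), there are $\tau,N>0$, independent of $\ve$, with
$\kappa(\tau)\le N\tau$. It remains to bound $\rho_t$ for $t>\tau$, knowing that
$k(s,\tau)\le Ns$. Any barrier with $U(S)=M_c$ satisfies
$U(\sigma)\ge M_c\sigma/S$. So \eqref{eq:bdry} holds with $t_0=\tau$ and
$a_0=M_c/(NS)$.

\step{1}{Dimension $d>2$}
The function $U_*$ is a barrier of rate $0$ on $[0,1]$, with $U_*(1)=M_c$. Hence
$\|\rho_t\|_{L^\infty}\le b_dN$ for all $t>\tau$.

\step{2}{Dimension $d=2$}
Now $U_*$ never reaches $8\pi$, and we correct it by a logarithm. For $S>0$ put
\[
U=U_*+g,\qquad g(s)=\nu\log(1+s),\qquad \nu=\frac{8\pi}{(1+S)\log(1+S)},
\]
so that $U(S)=8\pi$. Since $\cL U_*=0$ and $g\le\nu s$,
\[
\cL U=4\pi sg''+U_*g'+gU'=\tfrac12\nu sU_*'+gU'\le2\nu sU' .
\]
Thus $U$ is a barrier of rate $-2\nu$, and Lemma~\ref{lem:comparison} gives
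\begin{equation}\label{eq:crit2}
\|\rho_t\|_{L^\infty}\le\frac{8\pi+\nu}{a_0-2\nu(t-\tau)}
\end{equation}
as long as the denominator is positive. Given $T$, choose $S=e^{4NT}$. Then
$2\nu T\le4\pi/(NS)=a_0/2$, and therefore $\kappa(T)<\infty$.

\step{3}{Dimension $d=2$ with $H_\lambda[\rho_0]<\infty$}
We show that $a_0$ can now be chosen independently of $S$. Let $|E|=s$ and
$F=\R^2\setminus(E\cup B^s)$. The function $\bar\rho_\lambda$ is radially decreasing,
and $\bar\rho_\lambda^{1/2}\le C/s$ outside $B^s$. Hence, as $s\to\infty$,
\begin{gather*}
\int_F\bar\rho_\lambda\ge\int_{\R^2\setminus B^{2s}}\bar\rho_\lambda
=\frac{8\pi^2\lambda}{2s+\pi\lambda},\\
\int_F\big(\sqrt{\rho_0}-\sqrt{\bar\rho_\lambda}\big)^2
\le\frac Cs\int_{\R^2\setminus B^s}\big(\sqrt{\rho_0}-\sqrt{\bar\rho_\lambda}\big)^2
\bar\rho_\lambda^{-1/2}=o(1/s).
\end{gather*}
Since $\rho_0\ge\frac12\bar\rho_\lambda-(\sqrt{\rho_0}-\sqrt{\bar\rho_\lambda})^2$,
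there is $s_1$ such that $k_0(s)\le8\pi-\lambda/s$ for $s\ge s_1$. With
$s_2=s_1+8\pi\tau$, Lemma~\ref{lem:crude} gives
\[
k(s,\tau)\le\min\Big\{Ns,\ 8\pi-\frac\lambda{s+s_2}\Big\}\le\frac{8\pi s}{s+a_0}
=U_*(s/a_0)\qquad\text{for all }s\ge0,
\]
provided $a_0>0$ is small. Indeed, the second inequality holds for $s\le4\pi/N$ if
$a_0\le4\pi/N$, and for $s\ge4\pi/N$ if $8\pi a_0\le\lambda s/(s+s_2)$ on that range.
As $U\ge U_*$, the bound \eqref{eq:crit2} holds with this $a_0$ for every $S$.
Letting $S\to\infty$, we get $\|\rho_t\|_{L^\infty}\le8\pi/a_0$ for all $t>\tau$.
Together with Step 1, this proves (d).
\end{proof}

\section{Estimating the Hessian of \texorpdfstring{$u$}{u}}\label{sec:hessian}

The next statement plays the role of \cite[Propositions 4.1 and 4.3]{EFS}. We choose
a nonnegative kernel and cut off the kernel rather than the density. As a result, no
estimate of $\nabla\rho$ is needed.

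\begin{proposition}\label{prop:hessian}
Let $\rho\ge0$ be a Schwartz function with $\int\rho\le M$, and let $u=\Gamma*\rho$.
Assume that $\Delta P(\rho+\ve)\ge-\alpha$ for some $\alpha,\ve>0$. Then
\[
|\tf u|\le\sqrt{d(d-1)}\,B_d\,
\big(M(\|\rho\|_{L^\infty}+\ve)\big)^{\frac2{d+2}}\alpha^{\frac d{d+2}} .
\]
If $d=2$, we also have
$|\tf u|\le\sqrt2\,\big(\frac{M\alpha}{4\pi}+B_2\sqrt{M\ve\alpha}\big)$.
\end{proposition}

\begin{proof}
Since $P$ is concave, $\Delta P(\rho+\ve)\le P'(\rho+\ve)\Delta\rho$. As $m\ge1$,
this gives
\begin{equation}\label{eq:laprho}
-\Delta\rho\le\alpha(\rho+\ve)^{2/d}.
\end{equation}

\step{1}{Splitting the kernel}
For $R>0$, set
\[
\psi_0=-\frac12x_1\partial_1\Gamma=\frac{x_1^2}{2\sigma_d|x|^d},\qquad
\psi=\psi_0\Big(1-\frac{|x|^d}{R^d}\Big)_+^2 .
\]
Then $\psi\ge0$ and $\int\psi\le\int_{B_R}\psi_0=R^2/(4d)$. From
$-\Delta\Gamma=\delta_0$ and $x_1\partial_1\delta_0=-\delta_0$ we obtain
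\begin{equation}\label{eq:split}
\partial_{11}\Gamma+\tfrac12\delta_0=-\Delta\psi_0=-\Delta\psi+G,\qquad
G=\Delta(\psi-\psi_0).
\end{equation}
The function $\psi-\psi_0$ is locally $C^{1,1}$. It equals
$\frac{x_1^2}{2\sigma_dR^d}(|x|^d/R^d-2)$ in $B_R$ and $-\psi_0$ outside. With
$y=x/R$, we find
\[
\sigma_dR^d\,G=\begin{cases}|y|^d-2+d(d+1)y_1^2|y|^{d-2},&|y|<1,\\
(d\,y_1^2-|y|^2)\,|y|^{-d-2},&|y|>1.\end{cases}
\]
Both expressions are at most $d(d+1)$. We convolve \eqref{eq:split} with $\rho$ and
use \eqref{eq:laprho}:
\begin{equation}\label{eq:onesided}
(\tf u)_{11}\le\partial_{11}u+\frac\rho2
\le\alpha\,\psi*(\rho+\ve)^{2/d}+\frac{(d+1)M}{\omega_dR^d}.
\end{equation}

\step{2}{The choice of $R$}
For any $K>0$, the value of $R$ which makes the two terms below equal gives
\[
\frac{\alpha K^{2/d}R^2}{4d}+\frac{(d+1)M}{\omega_dR^d}
=B_d\,(MK)^{\frac2{d+2}}\alpha^{\frac d{d+2}}\eqqcolon\Lambda .
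\]
So \eqref{eq:onesided} yields $(\tf u)_{11}\le\Lambda$ with
$K=\|\rho\|_{L^\infty}+\ve$. If $d=2$, then $\psi\le\frac1{4\pi}$, so that
$\psi*(\rho+\ve)\le\frac M{4\pi}+\ve\int\psi$. Taking $K=\ve$, we see that $\Lambda$
may be replaced by $\frac{M\alpha}{4\pi}+B_2\sqrt{M\ve\alpha}$.

\step{3}{From one side to the norm}
The direction $x_1$ is arbitrary, so the eigenvalues $\lambda_i$ of $\tf u$ are at
most $\Lambda$. Their sum is zero. Therefore
\[
|\tf u|^2+d\Lambda^2=\sum_i(\Lambda-\lambda_i)^2
\le\Big(\sum_i(\Lambda-\lambda_i)\Big)^2=d^2\Lambda^2 .\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proposition}\label{prop:max}
Let $t_0\ge0$ and $T,\kappa>0$. Assume that
$t\|\rho^\ve_{t_0+t}\|_{L^\infty}\le\kappa$ for all $t\in(0,T]$ and all $\ve$. Set
\[
c_\ve=\sup_{0\le t\le T,\ x\in\R^d}\big(-t\,w^\ve(t_0+t,x)\big),\qquad
c=\max\Big\{1,\ \limsup_{\ve\to0}c_\ve\Big\}.
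\]
Then $c$ is bounded by a constant depending only on $d$, $M$ and $\kappa$, and
\begin{align}
c^2-c&\le\frac{(d-1)^2}{2d}A_d^2\,(M\kappa)^{\frac4{d+2}}
(c+\kappa)^{\frac{2d}{d+2}},\label{eq:c}\\
c^2-c&\le\Big(\frac M{4\pi}\Big)^2(c+\kappa)^2\qquad\text{if }d=2.\label{eq:c2}
\end{align}
\end{proposition}

\begin{proof}
We translate time so that $t_0=0$. Suppose $c_\ve>0$. Since $w$ vanishes at spatial
infinity, the supremum is attained at some $(t,x)$ with $t>0$. At that point
\[
tw=-c_\ve,\qquad\nabla w=0,\qquad\Delta w\ge0,\qquad t^2\partial_tw\le c_\ve .
\]
At the same time $t$ we have $\Delta p=w-\rho\ge-\alpha$ on all of $\R^d$, with
$\alpha=(c_\ve+\kappa)/t$. Propositions~\ref{prop:ineq} and~\ref{prop:hessian} give
\[
c_\ve^2-c_\ve-\ve T(c_\ve+\kappa)\le\frac{t^2}2|\tf u|^2
\le\frac{d(d-1)}2B_d^2\big(M(\kappa+\ve T)\big)^{\frac4{d+2}}
(c_\ve+\kappa)^{\frac{2d}{d+2}} .
\]
Because $\frac{2d}{d+2}<2$, this bounds $c_\ve$ in terms of $d$, $M$ and $\kappa$ as
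soon as $\ve T\le1$. If $c=1$ there is nothing more to prove. Otherwise we let
$\ve\to0$ along a sequence with $c_\ve\to c$, and obtain \eqref{eq:c}. The second
bound of Proposition~\ref{prop:hessian} gives \eqref{eq:c2} in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa(T)$ be as in Proposition~\ref{prop:Linfty}. Let $c(T)$ be the number $c$
of Proposition~\ref{prop:max} for $t_0=0$; it is finite and nondecreasing in $T$. By
Proposition~\ref{prop:limit} below, a sequence of the $\rho^\ve$ converges to a global
solution $\rho$, and $w^\ve(t,\cdot)\to\Delta v_t$ in the sense of distributions for
every $t>0$. This gives the first two bounds in \eqref{eq:main}. The third follows
from $\Delta p=\Delta v-\rho$. If $\rho_0\in L^1$, then $\kappa(T)\to0$ as $T\to0$,
and \eqref{eq:c} shows that $c(T)\to1$.

\smallskip\noindent\emph{Small mass.}
We have $\kappa(T)\le C_2\le C_2\,c(T)$. Inserting this in \eqref{eq:c2} if $d=2$,
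and in \eqref{eq:c} if $d>2$, we find
\[
c(T)^2-c(T)\le\frac{(d-1)^2}{2d}\,C_3^2\,c(T)^2,\qquad\text{that is,}\qquad
c(T)\le\CAB .
\]

\noindent\emph{Subcritical mass.}
Proposition~\ref{prop:max} applies with $\kappa=K_d(M)$ for every $T$.

\smallskip\noindent\emph{Critical mass.}
By Proposition~\ref{prop:Linfty}(d), we can apply Proposition~\ref{prop:max} with
$T=1$, $\kappa=2C$ and any $t_0\ge1$. This bounds $\Delta v_t$ from below uniformly
for $t\ge2$. For $t\le2$ we use \eqref{eq:main}. The other two bounds follow from
Proposition~\ref{prop:Linfty}(d) and $\Delta p=\Delta v-\rho$.
\end{proof}

\section{Justification of the approximation}\label{sec:approx}

It remains to construct $\rho^\ve$ and to pass to the limit. Both arguments are
standard. We use the following bound, obtained by splitting the convolution into a
ball and its complement:
\begin{equation}\label{eq:gradu}
\|\nabla\Gamma*f\|_{L^\infty}\le C\|f\|_{L^1}^{1/d}\|f\|_{L^\infty}^{1-1/d}.
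\end{equation}

\begin{proposition}[Smooth solutions]\label{prop:smooth}
Problem \eqref{KSe} has a smooth nonnegative solution of constant mass on an interval
$[0,T_\ve)$. The solution and all its derivatives decay faster than any power of
$|x|$, locally uniformly in time. If $T_\ve<\infty$, then the solution is unbounded
as $t\to T_\ve$.
\end{proposition}

\begin{proof}
We use the classical theory of the linear equation
$\partial_t\rho=\dive(a\nabla\rho-b\rho)$, with $a$, $1/a$ and $b$ bounded and $a>0$
(see \cite[Chapters III and IV]{LSU} and \cite{Aro}). For a Schwartz datum $g\ge0$ it
has a unique energy solution. On a bounded time interval this solution is
nonnegative, has constant mass, is H\"older continuous up to $t=0$, and is at most
$Ce^{Ct\Delta}g$. These estimates depend on the coefficients only through their
bounds.

Let $\int g\le M$, $N=2\|g\|_{L^\infty}+1$ and $\tau=1/(2N)$. Let $\mathcal C$ be the
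closed convex set of those $f\in L^1((0,\tau)\times\R^d)$ with $0\le f\le N$ and
$\int f_t\le M$. To $f\in\mathcal C$ we associate the solution with
$a=m(f+\ve)^{m-1}$ and $b=\nabla\Gamma*f$. Since $-\dive b=f\le N$, this solution is
at most $e^{Nt}\|g\|_{L^\infty}\le N$. By \eqref{eq:gradu} and the estimates above,
the map sends $\mathcal C$ into a compact subset of $\mathcal C$. It is continuous,
by the energy estimate and uniqueness. Schauder's theorem provides a fixed point
$\rho$.

For $f=\rho$ the coefficients are H\"older continuous; for $b$, apply
\eqref{eq:gradu} to differences of translates of $\rho$. Each further gain of
regularity of $\rho$ is likewise inherited by $a$ and $b$. Iterating the Schauder
estimates, we find that all derivatives of $\rho$ are bounded. They decay rapidly by
interpolation with the bound $\rho\le Ce^{Ct\Delta}g$. We can therefore restart from
$\rho_\tau$. The successive time steps have a finite sum only if
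$\|\rho_t\|_{L^\infty}$ is unbounded.
\end{proof}

The last proposition uses only the finiteness of $\kappa(T)$ and $c(T)$, given by
Propositions~\ref{prop:Linfty} and~\ref{prop:max}.

\begin{proposition}[Passage to the limit]\label{prop:limit}
There are a sequence $\ve\to0$ and a global solution $\rho$ of \eqref{KS} with
initial value $\rho_0$ such that, for every $t>0$,
\[
\rho^\ve_t\to\rho_t\ \text{ in }L^1(\R^d),\qquad
P(\rho_t^\ve+\ve)\to P(\rho_t)\ \text{ in }L^1_{\mathrm{loc}}(\R^d).
\]
If $d=2$, then $\rho_t$ has a finite logarithmic moment, so that $\Gamma*\rho_t$ is
well defined.
\end{proposition}

\begin{proof}
The argument has three steps.

\step{1}{Narrow convergence}
On $(0,T]$ we have $\rho^\ve_t\le\kappa(T)/t$ and
$0\le(\rho^\ve+\ve)^m-\ve^m\le m(\rho^\ve+1)^{1-2/d}\rho^\ve$. With
\eqref{eq:gradu}, this gives
\begin{equation}\label{eq:dom}
\|(\rho^\ve_t+\ve)^m-\ve^m\|_{L^1}+\|\rho^\ve_t\nabla u^\ve_t\|_{L^1}
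\le C_T\,t^{-1+1/d}.
\end{equation}
Hence, for smooth $\zeta=\zeta(x)$ with $\nabla\zeta$ and $\Delta\zeta$ bounded, and
for $s,t\in[0,T]$,
\[
\Big|\int\zeta\,(\rho^\ve_t-\rho^\ve_s)\Big|
\le C_T\big(\|\nabla\zeta\|_{L^\infty}+\|\Delta\zeta\|_{L^\infty}\big)|t-s|^{1/d}.
\]
The initial data converge narrowly to $\rho_0$. Taking $\zeta=\chi(x/R)$, with
$\chi=0$ on $B_1$ and $\chi=1$ outside $B_2$, we see that the measures $\rho^\ve_t$,
$t\le T$, form a tight family. By the Arzel\`a--Ascoli theorem there is a sequence
$\ve\to0$ along which $\rho_t^\ve\to\rho_t$ narrowly for all $t\ge0$. The limit is
narrowly continuous and has mass $M$. For $d=2$, the choice $\zeta=\log(1+|x|^2)$
bounds the logarithmic moment.

\step{2}{Strong convergence}
Fix $t>0$. For small $\ve$, the functions $\rho^\ve_t$ are uniformly bounded and
satisfy $\Delta P(\rho_t^\ve+\ve)\ge-\alpha$, with $\alpha$ independent of $\ve$. We
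multiply \eqref{eq:laprho} by $\rho^\ve_t$ and integrate, which bounds
$\nabla\rho^\ve_t$ in $L^2$. By Rellich's theorem and tightness,
$\rho^\ve_t\to\rho_t$ in $L^1$. Consequently $(\rho^\ve_t+\ve)^m-\ve^m\to\rho_t^m$ in
$L^1_{\mathrm{loc}}$, and $\nabla u_t^\ve\to\nabla u_t$ uniformly by
\eqref{eq:gradu}. Dominated convergence in time, based on \eqref{eq:dom}, gives
\eqref{eq:weak}.

\step{3}{The pressure}
For $d>2$, the convergence of $P(\rho^\ve_t+\ve)$ follows from Step 2. For $d=2$, the
functions $\log(\rho_t^\ve+\ve)+\frac\alpha4|x|^2$ are subharmonic and locally
uniformly bounded above. Such a sequence either tends to $-\infty$ locally uniformly
or has a subsequence converging in $L^1_{\mathrm{loc}}$ \cite[Theorem 4.1.9]{Hor}.
The first alternative is excluded for every subsequence, since
$\rho_t^\ve\to\rho_t\not\equiv0$ in $L^1$. The same convergence identifies each limit
point as $\log\rho_t+\frac\alpha4|x|^2$.
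\end{proof}

{\small
\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{Aro} D.~G. Aronson. Non-negative solutions of linear parabolic equations.
\emph{Ann. Scuola Norm. Sup. Pisa (3)}, 22:607--694, 1968.

\bibitem{AB} D.~G. Aronson and P.~B\'enilan. R\'egularit\'e des solutions de
l'\'equation des milieux poreux dans $\R^N$. \emph{C. R. Acad. Sci. Paris S\'er.
A-B}, 288:A103--A105, 1979.

\bibitem{BK} J.~Bedrossian and I.~C. Kim. Global existence and finite time blow-up
for critical Patlak--Keller--Segel models with inhomogeneous diffusion. \emph{SIAM J.
Math. Anal.}, 45:934--964, 2013.

\bibitem{BKLN} P.~Biler, G.~Karch, P.~Lauren\c cot, and T.~Nadzieja. The
$8\pi$-problem for radially symmetric solutions of a chemotaxis model in the plane.
\emph{Math. Methods Appl. Sci.}, 29:1563--1583, 2006.

\bibitem{BCC} A.~Blanchet, E.~A. Carlen, and J.~A. Carrillo. Functional inequalities,
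thick tails and asymptotics for the critical mass Patlak--Keller--Segel model.
\emph{J. Funct. Anal.}, 262:2142--2230, 2012.

\bibitem{BCL} A.~Blanchet, J.~A. Carrillo, and P.~Lauren\c cot. Critical mass for a
Patlak--Keller--Segel model with degenerate diffusion in higher dimensions.
\emph{Calc. Var. Partial Differential Equations}, 35:133--168, 2009.

\bibitem{BDP} A.~Blanchet, J.~Dolbeault, and B.~Perthame. Two-dimensional
Keller--Segel model: optimal critical mass and qualitative properties of the
solutions. \emph{Electron. J. Differential Equations}, No.~44, 2006.

\bibitem{DN} J.~I. D\'iaz and T.~Nagai. Symmetrization in a parabolic-elliptic system
related to chemotaxis. \emph{Adv. Math. Sci. Appl.}, 5:659--680, 1995.

\bibitem{DNR} J.~I. D\'iaz, T.~Nagai, and J.-M. Rakotoson. Symmetrization techniques
on unbounded domains: application to a chemotaxis system on $\R^N$. \emph{J.
Differential Equations}, 145:156--183, 1998.

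\bibitem{EFS} C.~Elbar, A.~Fern\'andez-Jim\'enez, and F.~Santambrogio. A Li--Yau and
Aronson--B\'enilan approach for the Keller--Segel system with critical exponent.
arXiv:2512.17772, 2025.

\bibitem{Hor} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential
Operators I}. Springer, second edition, 1990.

\bibitem{HY} C.-Y. Hsieh and Y.~Yu. Long-time dynamics of classical
Patlak--Keller--Segel equation. arXiv:2009.01550, 2020.

\bibitem{KY} I.~Kim and Y.~Yao. The Patlak--Keller--Segel model and its variations:
properties of solutions via maximum principle. \emph{SIAM J. Math. Anal.},
44:568--602, 2012.

\bibitem{LSU} O.~A. Lady\v zenskaja, V.~A. Solonnikov, and N.~N. Ural'ceva.
\emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical
Society, 1968.

\bibitem{LY} P.~Li and S.-T. Yau. On the parabolic kernel of the Schr\"odinger
operator. \emph{Acta Math.}, 156:153--201, 1986.

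\bibitem{LM} S.~Lisini and E.~Mainini. Smoothing effect and uniqueness for
aggregation diffusion models. arXiv:2608.23734, 2026.

\bibitem{LNY} J.~L\'opez-G\'omez, T.~Nagai, and T.~Yamada. The basin of attraction of
the steady-states for a chemotaxis model in $\R^2$ with critical mass. \emph{Arch.
Ration. Mech. Anal.}, 207:159--184, 2013.

\bibitem{Nag} T.~Nagai. Global existence and decay estimates of solutions to a
parabolic-elliptic system of drift-diffusion type in $\R^2$. \emph{Differential
Integral Equations}, 24:29--68, 2011.

\bibitem{Sug} Y.~Sugiyama. Global existence in sub-critical cases and finite time
blow-up in super-critical cases to degenerate Keller--Segel systems.
\emph{Differential Integral Equations}, 19:841--876, 2006.

\bibitem{Tal} G.~Talenti. Elliptic equations and rearrangements. \emph{Ann. Scuola
Norm. Sup. Pisa Cl. Sci. (4)}, 3:697--718, 1976.

\bibitem{WWZ} W.~Wang, D.~Wei, and Z.~Zhang. Critical mass threshold for the 2D
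Patlak--Keller--Segel--Navier--Stokes system. arXiv:2606.02070, 2026.

\bibitem{Wei} D.~Wei. Global well-posedness and blow-up for the 2-D
Patlak--Keller--Segel equation. \emph{J. Funct. Anal.}, 274:388--401, 2018.

\bibitem{Yao} Y.~Yao. Asymptotic behavior for critical Patlak--Keller--Segel model
and a repulsive-attractive aggregation equation. \emph{Ann. Inst. H. Poincar\'e C
Anal. Non Lin\'eaire}, 31:81--101, 2014.

\end{thebibliography}
}

\end{document}
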